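\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\Lp}{L^p_{\text{\rm rad}}L^2_{\text{\rm ang}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Convex multipliers and maximal functions:\\ radial weights without Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The indicator functions of convex sets are uniformly bounded Fourier multipliers of $L^2(w)$, $w$ radial, if and only if $w$ satisfies the $A_2$ condition on lines. They are also multipliers of $\Lp(\R^n)$ in the sharp range $2n/(n+1)<p<2n/(n-1)$, and the local Mizohata--Takeuchi conjecture holds for radial weights on every compact convex hypersurface. No symmetry, smoothness or curvature is assumed.
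\end{abstract}

\end{frontmatter}

\section{Introduction}

An old problem in Fourier analysis asks for the weighted $L^2$ inequalities satisfied by the operators
\[
\widehat{T_Kf}(\xi)=\chi_K(\xi)\widehat f(\xi),
\qquad \widehat f(\xi)=\int_{\R^n}e^{-2\pi ix\cdot\xi}f(x)\,dx,
\]
where $K\subset\R^n$, $n\ge2$, is convex.

For half-spaces $T_K$ is essentially a directional Hilbert transform, and the answer comes from the one-dimensional theory. These operators are uniformly bounded on $L^2(w)$ exactly when $w$ is an $A_2$ weight on almost every line, with a uniform constant. We write $[w]$ for the least such constant. By \cite{CF} they also satisfy, for $s>1$,
\begin{equation}\label{stein}
\int_{\R^n}|T_Kf|^2w\lesssim_s\int_{\R^n}|f|^2\,(\U w^s)^{1/s}.
\end{equation}
Here $\U w(x)$, the universal Kakeya maximal function, is the supremum of the averages of $w$ over the segments through $x$.

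The problem is to decide how much of this survives when $\Sigma=\partial K$ is curved. Stein \cite{St} conjectured \eqref{stein} for the ball. The companion statement for the surface measure $d\sigma$ of $\Sigma$ is the local Mizohata--Takeuchi conjecture,
\begin{equation}\label{mt}
\int_{|x|\le R}|\widehat{g\,d\sigma}|^2w\le C_{\epsilon,\Sigma}\,R^\epsilon\,\|Xw\|_\infty\|g\|^2_{L^2(\Sigma)},\qquad R\ge1,
\end{equation}
where $\|Xw\|_\infty$ is the supremum of the integrals of $w$ over lines.

For general weights \eqref{mt} is now known to be false. Cairo \cite{Ca} disproved the version with $\epsilon=0$, and Cairo and Zhang \cite{CZ} found convex hypersurfaces with a power loss. Recently a power loss was obtained for the sphere itself \cite{CGK}. Upper bounds with a power loss are in \cite{CIW}. So one has to ask for which classes of weights the conjectures are true; see \cite{HWZ} for weights of bounded complexity in the plane.

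\medskip

The classical class is that of radial weights. C\'ordoba \cite{Co89,Co} and Mockenhaupt \cite{Mo} proved that the ball is a multiplier for the norm
\[
\|f\|_{\Lp}=\bigg(\int_0^\infty\Big(\int_{S^{n-1}}|f(r\theta)|^2d\theta\Big)^{p/2}r^{n-1}dr\bigg)^{1/p}
\]
exactly when $2n/(n+1)<p<2n/(n-1)$. Radial $A_2$-type conditions for the ball are studied in \cite{Mo,DMOS}. Carbery, Romera and Soria \cite{CRS} proved \eqref{stein} for the ball and radial $w$. The inequality \eqref{mt} for the sphere and radial $w$, with $\epsilon=0$, is in \cite{BRV,CS}. Surfaces of revolution are treated in \cite{CL}, with a norm adapted to the axis.

All these proofs use spherical harmonics and Bessel functions, so the weight and the multiplier must be invariant under the same rotations. They say nothing about an ellipse. To our knowledge the radial case has remained open for every strictly convex body other than the ball.

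\medskip

In this paper we remove every hypothesis on $K$ except convexity. We shall prove:
\begin{enumerate}
\item[\bf 1)] For radial $w$, the operators $T_K$ are bounded on $L^2(w)$, uniformly over all convex $K$, if and only if $[w]<\infty$ (Theorem~\ref{A2}).
\item[\bf 2)] Every convex set other than $\R^n$ with nonempty interior is a multiplier of $\Lp$ if and only if $2n/(n+1)<p<2n/(n-1)$ (Corollary~\ref{mixed}).
\item[\bf 3)] The conjecture \eqref{mt} holds for radial $w$ and every compact convex hypersurface (Theorem~\ref{MT}).
\item[\bf 4)] For radial $w$ and every convex $K$, \eqref{stein} holds when $s>2$. It holds for all $s>1$ if $\U$ is applied twice (Theorem~\ref{two}).
\end{enumerate}
In two respects we get less than is known for the ball. We do not remove the factor $R^\epsilon$ in {\bf 3)}, nor the second $\U$ in {\bf 4)} when $1<s\le2$. We claim nothing new for the ball with radial weights. However, {\bf 1)} and {\bf 4)} are invariant under linear maps, so they cover the ball with weights that are functions of any positive definite quadratic form. An example will show that convexity cannot be replaced by a Lipschitz condition.

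\medskip

The plan is taken from \cite{Co}. There a mixed norm is tested against a radial weight, the estimate is reduced to one-dimensional weight theory, and the proof is closed by the following theorem of Carbery, Hern\'andez and Soria (\cite{CHS}, see also \cite[Proposition~2.4]{Co}):
\begin{equation}\label{chs}
\|\U g\|_{L^q(\R^n)}\lesssim_q\|g\|_{L^q(\R^n)}\qquad\text{for $g$ radial and $q>n$}.
\end{equation}
The hard part of \cite{Co} is a dyadic decomposition of the Bessel function $J_\nu(r)$ around its turning point $r=\nu$. Geometrically, it sorts rays by the angle at which they cross the spheres $|x|=r$. We shall do that sorting directly, using only the supporting hyperplanes of $K$.

To pass to the multiplier we observe that $T_Kf=-T_{K^c}f$ wherever $f$ vanishes. In such a region the frequencies of $T_Kf$ lie both inside and outside $K$, hence near $\partial K$. Combining a local estimate of this kind with $L^2$ boundedness and a Whitney decomposition is a familiar device; see \cite{Sh,AM}.

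Constants in $\lesssim$ may depend on $n$ and on the parameters being fixed, but never on $K$ unless we say so. Radial functions will be regarded as functions of $\lambda=|x|^2$. The standard facts on $A_p$ weights that we use are in \cite[Chapter~IV]{GR}.

\section{Restriction to convex hypersurfaces}

Let $\Sigma$ be the boundary of a convex set $K$, and let $g\in L^2(\Sigma)$ have compact support.

\begin{theorem}\label{MT}
For every radial $w\ge0$, $s>1$ and $R>0$,
\[
\int_{|x|\le R}|\widehat{g\,d\sigma}|^2w\lesssim_s R^{1-1/s}\,\|Xw^s\|_\infty^{1/s}\,\|g\|^2_{L^2(\Sigma)}.
\]
If $\Sigma$ is compact, then \eqref{mt} holds for every radial $w\ge 0$.
\end{theorem}

We need a version that is stable under parabolic rescaling. Consider the quadrics
\begin{equation}\label{P}
P(y)=Ay\cdot y+2ay_n,\qquad A=\mathrm{diag}(1,\dots,1,b),\quad a,b\ge0,\quad a^2+b=1.
\end{equation}
Fix $0<\gamma<1/2$. For $W\ge0$ on $\R$ and $D\ge1$ put
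\[
\|W\|_*=\sup_{J\text{ interval}}|J|^{\gamma-1}\int_JW,
\qquad
\Omega_D=\{\xi:\ \mathrm{dist}(\xi,\partial K)\le D\}.
\]
The next proposition takes the place of the uniform $L^p$ bounds, $p<4$, for Bessel functions in \cite[Corollary~3.3]{Co}.

\begin{proposition}\label{local}
If $v\in L^2(\R^n)$ and $\widehat v$ vanishes outside $\Omega_1$, then
\[
\int_{|y|\le1}|v(y)|^2W(P(y))\,dy\lesssim_\gamma\|W\|_*\|v\|_2^2,
\]
uniformly in $K$, $a$ and $b$.
\end{proposition}

\begin{proof}
Assume $\|W\|_*=1$. Put $\Lambda=100n$ and $c=1/(10+10\sqrt n)$.

\medskip
\noindent{\bf Step 1: normals.}
For each unit dyadic cube meeting $\Omega_1$, choose a point of $\partial K$ within distance $1$ of the cube, and an outer unit normal at that point. Let $\nu(\xi)$ be that normal for all $\xi$ in the cube. Convexity gives
\begin{equation}\label{support}
\nu(\xi)\cdot(\xi'-\xi)\le2+\sqrt n\qquad\text{for all }\xi,\xi'\in\Omega_1 .
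\end{equation}
We split $v$ into a bounded number of pieces, so that $\widehat v$ vanishes outside a set $\Omega\subset\Omega_1$ on which $|\nu(\xi)-\nu(\xi')|\le c/2$.

The following remark will be used twice. Let $e,\nu_1,\nu_2$ be unit vectors with $\nu_i\cdot e\ge\alpha>0$, and let $\zeta=he+\zeta'$ with $\zeta'\perp e$. Then
\begin{equation}\label{chord}
\nu_1\cdot\zeta\le\rho\ \text{ and }\ -\nu_2\cdot\zeta\le\rho
\quad\Longrightarrow\quad \alpha|h|\le|\zeta'|+\rho .
\end{equation}
Indeed, use $\nu_1$ if $h\ge0$ and $\nu_2$ if $h<0$.

\medskip
\noindent{\bf Step 2: tangential rays carry little mass.}
Fix a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-1,1]^n$ and $\widehat\varphi$ supported in the unit ball. For $\beta=2^{-j}\le1$, let $Q$ run over the dyadic cubes of side $\beta$ that meet the unit ball. Let $y_Q$ be the centre of $Q$, and let $\varphi_Q(y)=\varphi((y-y_Q)/\beta)$.

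We claim that if $\nu\in\nu(\Omega)$ and $\widehat G$ vanishes outside $\Omega$, then
\begin{equation}\label{mass}
\sum_{Q:\ |\nabla P(y_Q)\cdot\nu|\le3\Lambda\beta}\|\varphi_QG\|_2^2\lesssim\beta\|G\|_2^2 .
\end{equation}
Note that $\nabla P(y)\cdot\nu=2(A\nu\cdot y+a\nu_n)$.

Suppose first that $|A\nu|<c$. Then $|\nu_n|\ge0.99$ and $a\ge0.96$, so $|\nabla P(y_Q)\cdot\nu|\ge1$ for every $Q$. The sum is empty unless $\beta\ge1/(3\Lambda)$, and in that case \eqref{mass} is trivial.

Suppose now that $|A\nu|\ge c$, and put $e=A\nu/|A\nu|$. Since $A^2\le A$ we have $e\cdot\nu\ge c$, and so $e\cdot\nu(\xi)\ge c/2$ on $\Omega$. By \eqref{support} and \eqref{chord}, every line parallel to $e$ meets $\Omega$ in a set of bounded diameter. Plancherel's theorem in $e^\perp$ then gives the Agmon--H\"ormander bound
\[
\int_{e\cdot y=t}|G|^2\lesssim\|G\|_2^2\qquad\text{for all }t .
\]
The sum of $|\varphi_Q(y)|^2$ over the cubes in \eqref{mass} is $\lesssim(1+|\nabla P(y)\cdot\nu|/\beta)^{-2}$. This is a function of $t=e\cdot y$ whose integral in $t$ is $\lesssim\beta$. The claim follows.

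\medskip
\noindent{\bf Step 3: the decomposition.}
For each dyadic cube $\theta$ of side at least $1$ that meets $\Omega$, put $\widehat{v_\theta}=\chi_\theta\widehat v$ and choose $\nu_\theta\in\nu(\theta\cap\Omega)$. If $Q$ has side $\beta$ and $\theta$ has side $1/\beta$, we call the pair $(Q,\theta)$ \emph{tangent} when
\[
|\nabla P(y_Q)\cdot\nu_\theta|\le\Lambda\beta .
\]
Let $U_\beta$ be the sum of $\chi_Qv_\theta$ over these tangent pairs. When $\beta=1$ every pair is tangent, so $U_1=v$ on the unit ball.

For fixed $Q$, the functions $\varphi_Qv_\theta$ have Fourier supports of bounded overlap. Hence \eqref{mass} gives $\|U_\beta\|_2^2\lesssim\beta\|v\|_2^2$, which tends to $0$. Therefore, almost everywhere in the unit ball,
\begin{equation}\label{tele}
|v|\le\sum_{\beta\le1/2}|U_{2\beta}-U_\beta| .
\end{equation}

Fix $\beta\le1/2$, and denote dyadic parents by a hat. On a cube $Q$ of side $\beta$ we have
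\[
U_{2\beta}-U_\beta=\sum_\theta\varepsilon_{Q,\theta}v_\theta,\qquad\varepsilon_{Q,\theta}\in\{0,\pm1\},
\]
where $\theta$ now has side $1/(2\beta)$. Here $\varepsilon_{Q,\theta}\ne0$ only if exactly one of $(\widehat Q,\theta)$ and $(Q,\widehat\theta)$ is tangent. Recall that $|\nabla P(y_Q)-\nabla P(y_{\widehat Q})|\le\sqrt n\,\beta$. So in that case one of the two vectors $\nu_\theta,\nu_{\widehat\theta}$ satisfies
\[
|\nabla P(y_Q)\cdot\nu|\le3\Lambda\beta ,
\]
and the other one, which we call $\nu_{Q,\theta}$, satisfies
\begin{equation}\label{trans}
|\nabla P(y_Q)\cdot\nu_{Q,\theta}|\ge\Lambda\beta .
\end{equation}
Split the sum as $v_Q^++v_Q^-$ according to the sign of $\nabla P(y_Q)\cdot\nu_{Q,\theta}$. By bounded overlap, and \eqref{mass} applied to $G=v_\theta$ with $\nu=\nu_\theta$ and with $\nu=\nu_{\widehat\theta}$,
\begin{equation}\label{mass2}
\sum_Q\|\varphi_Qv_Q^\pm\|_2^2\lesssim\beta\|v\|_2^2 .
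\end{equation}

\medskip
\noindent{\bf Step 4: transversal rays do not concentrate.}
We claim that
\begin{equation}\label{trace}
\int_Q|v_Q^\pm|^2W(P)\lesssim\beta^{-2\gamma}\|\varphi_Qv_Q^\pm\|_2^2 .
\end{equation}
We may assume $v_Q^\pm\neq0$. Put $e=\pm\nabla P(y_Q)/|\nabla P(y_Q)|$ and $\tau=\beta/|\nabla P(y_Q)|$. By \eqref{trans}, the relevant normals satisfy $\nu_{Q,\theta}\cdot e\ge\Lambda\tau$. In particular $\tau\le1/\Lambda$.

Each point of the Fourier support of $\varphi_Qv_Q^\pm$ is within $C/\beta$ of a point $\xi\in\Omega$ for which $\nu(\xi)$ is one of these normals. By \eqref{support} and \eqref{chord}, the difference $he+\zeta'$ of any two points of that support satisfies $\Lambda\tau|h|\le|\zeta'|+C/\beta$.

Introduce coordinates $z=(z',z_n)\in e^\perp\times\R$ by
\[
y=y_Q+\beta\tilde z,\qquad\tilde z=z'+\tau z_ne .
\]
Then
\[
P(y)=P(y_Q)+\beta^2p(z),\qquad p(z)=\pm z_n+A\tilde z\cdot\tilde z .
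\]
Let $G(z)$ be the function $\varphi_Qv_Q^\pm$ in these coordinates. Cover $Q$ by unit lattice cubes $Z$ of the $z$-space, with centres $z_Z$, and put $G_Z=\varphi(\cdot-z_Z)G$. Then $\sum\|G_Z\|_2^2\lesssim\|G\|_2^2$. The difference $\zeta$ of any two points of $\operatorname{supp}\widehat{G_Z}$ satisfies
\begin{equation}\label{flat}
\Lambda|\zeta_n|\le|\zeta'|+C .
\end{equation}

On the double of $Z$ we have $|\tilde z|\le3\sqrt n$. Hence $|\nabla_{z'}p|\le6\sqrt n$ and $|\partial_{z_n}p|\ge1/2$ there. So the level sets $p=t$ are graphs $z_n=\psi_t(z')$, with $|\nabla\psi_t|\le12\sqrt n$ and with bounded derivatives of every order. The parameter $t$ runs over an interval of bounded length.

Let $\eta\ge\chi_Z$ be a smooth cutoff supported in the double of $Z$, and let
\[
k(\zeta)=\int\eta(z)\,W\big(P(y_Q)+\beta^2p(z)\big)\,e^{2\pi iz\cdot\zeta}\,dz .
\]
We use $(z',t)$ as variables. By \eqref{flat}, the phase $z'\cdot\zeta'+\psi_t(z')\zeta_n$ has gradient at least $|\zeta'|/2-C$ in size. Its higher derivatives are $O(1+|\zeta'|)$. Integration by parts in $z'$, together with $\|W\|_*=1$, gives
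\[
|k(\zeta)|\lesssim\beta^{-2\gamma}(1+|\zeta'|)^{-n-1}
\]
whenever \eqref{flat} holds. Therefore the integral of $|k|$ over the region \eqref{flat} is $\lesssim\beta^{-2\gamma}$. Schur's test on $\operatorname{supp}\widehat{G_Z}$ yields
\[
\int\eta\,|G_Z|^2\,W\big(P(y_Q)+\beta^2p\big)\,dz\lesssim\beta^{-2\gamma}\|G_Z\|_2^2 .
\]
Adding over $Z$ proves \eqref{trace}.

\medskip
By \eqref{mass2} and \eqref{trace}, the term of \eqref{tele} with index $\beta$ has norm $\lesssim\beta^{1/2-\gamma}\|v\|_2$ in $L^2(W(P))$. These norms can be summed because $\gamma<1/2$.
\end{proof}

\begin{corollary}\label{big}
Let $m,D\ge1$. If $\widehat v$ vanishes outside $\Omega_D$, and $G\in L^2$ is supported in $\{|y|\le m\}$, then
\begin{align}
\int_{|y|\le m}|v|^2W(P)&\lesssim(mD)^{2n}\|W\|_*\|v\|_2^2,\label{ext}\\
\int_{\Omega_D}|\widehat G|^2&\lesssim(mD)^{2n}\|W\|_*\int\frac{|G|^2}{W(P)} .\label{res}
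\end{align}
\end{corollary}

\begin{proof}
Put $t=(a^2/m^2+b)^{-1/2}\in[1,m]$ and $y=(m\tilde y',tm\tilde y_n)$. Then $P(y)=m^2\tilde P(\tilde y)$, with $\tilde P$ of the form \eqref{P}. The ball $|y|\le m$ is contained in $|\tilde y|\le1$, and $\|W(m^2\cdot)\|_*\le\|W\|_*$.

In the new variables the frequencies of $v$ lie within $m^2D$ of the boundary of a convex set. That region is covered by $O((m^2D)^n)$ translates of the unit neighbourhood of the boundary. Proposition~\ref{local}, applied to each piece, gives \eqref{ext}. The inequality \eqref{res} is its dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
By scaling we may take $R=1$. Let $v(y)=\varphi(y)\widehat{g\,d\sigma}(-y)$. Its Fourier transform is supported in $\Omega_1$. A convex hypersurface has bounded area inside each unit ball, so Schur's test gives $\|v\|_2\lesssim\|g\|_{L^2(\Sigma)}$.

For $J=(\mu,\mu+j)$ with $\mu\ge0$, integration along a line tangent to the sphere $|x|^2=\mu$ gives
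\begin{equation}\label{tangent}
\int_Jw^s\,d\lambda\le2\sqrt j\int_0^{\sqrt j}w^s(\mu+t^2)\,dt\le 2\sqrt j\,\|Xw^s\|_\infty .
\end{equation}
By H\"older's inequality, $\|w\chi_{(0,1)}\|_*\lesssim\|Xw^s\|_\infty^{1/s}$ with $\gamma=1/(2s)$. The first assertion now follows from Proposition~\ref{local} with $P=|y|^2$.

For the second, choose a radial Schwartz function $\phi$ with $\widehat\phi=1$ on $\Sigma$. Then $|\widehat{g\,d\sigma}|^2\lesssim_\Sigma|\widehat{g\,d\sigma}|^2*|\phi|$. So we may replace $w$ by the radial weight $\tilde w=(w\chi_{|x|\le R})*|\phi|$. Both $\|X\tilde w\|_\infty$ and $\|\tilde w\|_\infty$ are $\lesssim_\Sigma\|Xw\|_\infty$, hence so is $\|X\tilde w^s\|_\infty^{1/s}$. On $|x|\le2R$ we apply the first assertion with $s$ close to $1$. On $|x|>2R$ the integral of $\tilde w$ is $\lesssim_\Sigma\|Xw\|_\infty$, and the trivial bound for $\|\widehat{g\,d\sigma}\|_\infty$ suffices.
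\end{proof}

\section{The convex multipliers}

A convex set will be called \emph{proper} if it has interior points and is not $\R^n$. For the remaining convex sets $T_K$ is $0$ or the identity. All inequalities below are for $f\in L^2(\R^n)$.

\begin{theorem}\label{A2}
Let $w$ be a radial weight. If $[w]<\infty$, then for every convex $K$
\[
\int_{\R^n}|T_Kf|^2w\le C\int_{\R^n}|f|^2w ,
\]
with $C$ depending only on $n$ and $[w]$. Conversely, if this holds uniformly for the dilates of one proper convex set, then $[w]<\infty$.
\end{theorem}

\begin{theorem}\label{two}
For every convex $K$, every radial $w\ge0$ and every $s>1$,
\[
\int_{\R^n}|T_Kf|^2w\lesssim_s\int_{\R^n}|f|^2\,\big(\U(\U w^s)\big)^{1/s}.
\]
If $s>2$, then \eqref{stein} holds.
\end{theorem}

The converse in Theorem~\ref{A2} is Meyer's argument, as in \cite{Fe,Co}. Choose $\xi_0\in\partial K$ at which the supporting hyperplane is unique. Translating a multiplier does not change its norm, and the sets $t(K-\xi_0)$ increase to a half-space as $t\to\infty$. By Fatou's lemma a directional Hilbert transform is bounded on $L^2(w)$. It commutes with multiplication by functions of the orthogonal variables. So $w$ is uniformly $A_2$ on almost every line in that direction, and by symmetry in every direction.

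\medskip

For the direct statements we work on the half-line $\R_+$ of the variable $\lambda=|x|^2$. Intervals are open subintervals of $\R_+$, and $mI$ is the concentric dilate of $I$ intersected with $\R_+$. We write $\av{W}_I$ for the average of $W$ over $I$, and $M$ for the uncentred Hardy--Littlewood maximal operator of $\R_+$. Put
\[
\Sp f(\lambda)=\Big(\tfrac12\lambda^{(n-2)/2}\int_{S^{n-1}}|f(\sqrt\lambda\,\theta)|^2d\theta\Big)^{1/2},
\qquad
\|W\|_I=\sup_{J\subset I}\Big(\frac{|J|}{|I|}\Big)^\gamma\av W_J .
\]
Thus $\int_{\R^n}|f|^2W\,dx=\int_0^\infty(\Sp f)^2W\,d\lambda$ for every radial $W$.

Fix $B\ge1$, and let $u$ be a radial weight with $[u]\le B$. By Lemma~\ref{lines} of the Appendix, $u\in A_2(\R_+)$, and there is $\gamma_0=\gamma_0(B)<1/2$ such that
\begin{equation}\label{growth}
\av{u^{\pm1}}_J\lesssim\Big(\frac{|I|}{|J|}\Big)^{\gamma_0}\av{u^{\pm1}}_I\qquad\text{for }J\subset I .
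\end{equation}
Fix $\gamma\in(\gamma_0,1/2)$. In the next two results the constants depend only on $n$, $B$ and $\gamma$.

\begin{proposition}\label{far}
There is $p\in(1,2)$ with the following property. Suppose that $f(x)=0$ when $|x|^2\in2^7I$. Put $h=T_Kf$ and $\Phi=(\Sp f+\Sp h)\sqrt u$. Then for every $W\ge0$,
\[
\int_I(\Sp h)^2W\lesssim\frac{\|W\|_I}{\av u_I}\int_I\big(M\Phi^p\big)^{2/p}.
\]
\end{proposition}

\begin{proof}
We may assume that $K$ is proper and that $W$ is supported in $I$.

\medskip
\noindent{\bf Step 1: boxes.}
Let $I=(\lambda_0,\lambda_0+\ell)$ and $r_0^2=\lambda_0+\ell$. Put
\[
Ly=\sqrt{\lambda_0}\,e_n+\big(\sqrt\ell\,y',\ \ell y_n/r_0\big).
\]
Then $|Ly|^2=\lambda_0+\ell P(y)$, where $P$ is \eqref{P} with $a=\sqrt{\lambda_0}/r_0$ and $b=\ell/r_0^2$. For $m\ge1$ and $|y|\le m$ we have $|P(y)|\le3m^2$. So the image of that ball lies in the shell $|x|^2\in I_m:=8m^2I$, apart from the origin.

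Let $\kappa_m(\lambda)$ be the proportion of the sphere $|x|^2=\lambda$ lying in $L(\{|y|\le m\})$. We claim that
\begin{equation}\label{kappa}
\kappa_3\gtrsim b^{(n-1)/2}\ \text{ on }I,\qquad
\kappa_m\lesssim m^{n-1}b^{(n-1)/2}\chi_{I_m}.
\end{equation}
For the first bound, let $\lambda\in I$ and let $\theta\in S^{n-1}$ have $|\theta'|\le\sqrt b$ and $\theta_n\ge0$. Then $\sqrt\lambda\,\theta=Ly$ with $|y'|\le1$ and $|y_n|\le2$.

For the second, a point $\sqrt\lambda\,\theta=Ly$ with $|y|\le m$ has $|\theta'|\le m\sqrt{\ell/\lambda}$. This suffices if $\lambda\ge r_0^2/2$. Otherwise $r_0^2/2\le r_0^2-\lambda\le4m^2\ell$, so $m^2b\ge1/8$ and the bound is trivial.

For a rotation $\rho$ write $F_\rho(y)=F(\rho Ly)$. For any $F$ and any radial $V\ge0$,
\begin{equation}\label{avg}
\int_{SO(n)}\int_{|y|\le m}|F_\rho(y)|^2V(|Ly|^2)\,dy\,d\rho=\frac1{\det L}\int_0^\infty(\Sp F)^2V\kappa_m\,d\lambda .
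\end{equation}

\medskip
\noindent{\bf Step 2: the estimate on one box.}
Fix $\rho$. Then $h_\rho=T_{K'}f_\rho$ for a convex set $K'$, and $\Omega_D$ will now refer to $K'$. Take $\psi\in C_c^\infty(|y|<4)$ equal to $1$ for $|y|\le3$. Since $f_\rho=0$ for $|y|\le4$,
\[
v:=\psi h_\rho=\psi\,(h_\rho-f_\rho).
\]
The frequencies of $h_\rho$ lie in $K'$, and those of $h_\rho-f_\rho$ lie in its complement.

Write $\psi=\sum_{D}\psi_D$ over $D=1,2,4,\dots$, with $\widehat{\psi_D}$ supported in $|\xi|\le D$ and $|\psi_D(y)|\lesssim_ND^{-N}(1+|y|)^{-N}$ for every $N$. Let $\widehat{v_D}$ be the restriction of $\widehat v$ to $\Omega_D\setminus\Omega_{D/2}$, with the convention $\Omega_{1/2}=\emptyset$. On that set,
\[
\widehat v=\sum_{D'\ge D}\widehat{\psi_{D'}h_\rho}\ \text{ outside }K',
\qquad
\widehat v=\sum_{D'\ge D}\big(\psi_{D'}(h_\rho-f_\rho)\big)^{\wedge}\ \text{ inside }K',
\]
because the terms with $D'\le D/2$ vanish there.

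For $m=1,2,4,\dots$ let $V_m\ge0$ be a weight supported in $I_m$, to be chosen later. Note that $\|V_m(\lambda_0+\ell\,\cdot)\|_*\lesssim m\|V_m\|_{I_m}$. Cut $\R^n$ into the unit ball and the shells $m/2<|y|\le m$, and apply \eqref{res} to each piece. We obtain $\|v_D\|_2\lesssim_ND^{-N}\mathcal E_\rho$, where
\[
\mathcal E_\rho=\sum_mm^{-N}\|V_m\|_{I_m}^{1/2}\bigg(\int_{|y|\le m}\frac{(|f_\rho|+|h_\rho|)^2}{V_m(|Ly|^2)}\,dy\bigg)^{1/2}.
\]
Now apply \eqref{ext} to each $v_D$, with $m=3$, and add. For $N$ large this gives
\[
\int_{|y|\le3}|h_\rho|^2W(|Ly|^2)\,dy\lesssim\|W\|_I\,\mathcal E_\rho^2 .
\]
We integrate in $\rho$, using Minkowski's inequality, \eqref{avg} and \eqref{kappa}. The factors $b^{(n-1)/2}/\det L$ cancel, and we are left with
\begin{equation}\label{VV}
\Big(\int_I(\Sp h)^2W\Big)^{1/2}\lesssim\|W\|_I^{1/2}\sum_mm^{-3}\bigg(\|V_m\|_{I_m}\int_{I_m}\frac{(\Sp f+\Sp h)^2}{V_m}\bigg)^{1/2}.
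\end{equation}

\medskip
\noindent{\bf Step 3: the choice of $V_m$.}
Let $p=2-\eta$ with $\eta>0$ small, and take $V_m=u^{-1}\Phi^\eta\chi_{I_m}$. The last integrand in \eqref{VV} is then $\Phi^p$.

Let $J\subset I_m$. By H\"older's inequality, the reverse H\"older inequality for $u^{-1}$, and \eqref{growth},
\[
\av{V_m}_J\lesssim\av{u^{-1}}_J\av{\Phi^p}_J^{\eta/p}
\lesssim\Big(\frac{|I_m|}{|J|}\Big)^{\gamma_0+\eta/p}\av{u^{-1}}_{I_m}\av{\Phi^p}_{I_m}^{\eta/p}.
\]
We take $\eta$ so small that $\gamma_0+\eta/p\le\gamma$. The $A_2$ condition gives $\av{u^{-1}}_{I_m}\lesssim m^2/\av u_I$. Hence
\[
\|V_m\|_{I_m}\int_{I_m}\Phi^p\lesssim|I_m|\,\av{u^{-1}}_{I_m}\av{\Phi^p}_{I_m}^{2/p}
\lesssim\frac{m^4|I|}{\av u_I}\,\inf_I\,(M\Phi^p)^{2/p}.
\]
Inserting this in \eqref{VV} finishes the proof.
\end{proof}

\begin{lemma}\label{whitney}
Suppose that $T_K$ has norm at most $N_0$ on $L^2(u)$, where $N_0\ge1$. Let $\mathcal O\subset\R_+$ be open, and let $W\ge0$ vanish almost everywhere outside $\mathcal O$. Assume that
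\[
\|W\|_J\le\delta\av u_J\qquad\text{whenever }2^9J\not\subset\mathcal O .
\]
If $f(x)=0$ for $|x|^2\in\mathcal O$, then
\[
\int_{\R^n}|T_Kf|^2W\lesssim\delta N_0^2\int_{\R^n}|f|^2u .
\]
\end{lemma}

\begin{proof}
We may assume $\mathcal O\ne\R_+$. The maximal dyadic intervals $J$ with $2^7J\subset\mathcal O$ are disjoint and cover $\mathcal O$ up to a null set. By maximality they satisfy $2^9J\not\subset\mathcal O$. Apply Proposition~\ref{far} to each of them and add. Since $2/p>1$, the maximal theorem gives
\[
\int(\Sp T_Kf)^2W\lesssim\delta\int(M\Phi^p)^{2/p}\lesssim\delta\int\Phi^2\lesssim\delta N_0^2\int(\Sp f)^2u .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A2}]
Let $B=[w]$. By H\"older's inequality, $[w^{\pm\theta}]\le B$ for $0\le\theta\le1$. We shall pass from $\theta=0$ to $\theta=1$ in steps of a fixed size.

Suppose that $[u]\le B$ and that $T_K$ has norm at most $N_0$ on $L^2(u)$. Let $v\in A_1(\R_+)$, so that $Mv\le C_vv$. We claim that there is $c=c(B)>0$ such that
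\begin{equation}\label{step}
\|T_K\|_{L^2(uv^\epsilon)\to L^2(uv^\epsilon)}\le C(n,B,C_v,\epsilon)\,N_0\qquad\text{for }0<\epsilon<c .
\end{equation}

Put $E_k=\{2^k\le v<2^{k+1}\}$. Almost everywhere on $E_l$ we have $M\chi_{E_k}\le\delta:=C_v2^{l+1-k}$. Assume $\delta<1$, and let $\mathcal O=\{M\chi_{E_k}>\delta\}$. Up to null sets, $\mathcal O$ contains $E_k$ and is disjoint from $E_l$.

If $2^9J\not\subset\mathcal O$, then $\av{\chi_{E_k}}_J\le2^9\delta$. For $J'\subset J$, the $A_\infty$ property of $u$ and \eqref{growth} give
\[
\av{u\chi_{E_k}}_{J'}\lesssim\av u_{J'}\av{\chi_{E_k}}_{J'}^c
\lesssim\delta^c\Big(\frac{|J|}{|J'|}\Big)^{\gamma_0+c}\av u_J .
\]
Here $c=c(B)$ is small, and we may assume $\gamma_0+c\le\gamma$. Thus $\|u\chi_{E_k}\|_J\lesssim\delta^c\av u_J$. We use Lemma~\ref{whitney} when $\delta<1$ and the trivial bound $N_0$ otherwise, and obtain
\[
\|\chi_{E_k}T_K\chi_{E_l}\|_{L^2(u)\to L^2(u)}\lesssim N_0\,2^{-c(k-l)_+/2}.
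\]
After multiplication by $2^{\epsilon(k-l)/2}$, these bounds decay geometrically in $|k-l|$. Schur's test gives \eqref{step}.

By Jones's factorization theorem, $w=v_1/v_2$ with $v_1,v_2\in A_1(\R_+)$, their constants being controlled by $B$. Choose an integer $j>2/c$. Suppose that $T_K$ has norm at most $N_0$ on $L^2(u)$, where $u=w^\theta$. Since $T_K$ is self-adjoint, it has the same norm on $L^2(u^{-1})$.

By \eqref{step}, $T_K$ has norm $\lesssim N_0$ on $L^2(uv_1^{2/j})$ and on $L^2(u^{-1}v_2^{2/j})$. By duality the same holds on $L^2(uv_2^{-2/j})$. Interpolation with change of measure \cite{SW} gives a bound $\lesssim N_0$ for the geometric mean of $uv_1^{2/j}$ and $uv_2^{-2/j}$, which is $w^{\theta+1/j}$. Starting from Plancherel's theorem at $\theta=0$, we reach $\theta=1$ in $j$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Consider the maximal function
\[
\MM g(\lambda)=\sup\Big\{\Big(\frac{|J|}{|I|}\Big)^{1/2}\av g_J:\ J\subset I,\ \lambda\in I\Big\}.
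\]
By Lemma~\ref{max} of the Appendix, $\MM g\lesssim\U(\U g)$ and $\MM g\lesssim(\U g^2)^{1/2}$. So both assertions follow once we show, for every $s>1$, that
\begin{equation}\label{Mineq}
\int|T_Kf|^2w\lesssim_s\int|f|^2(\MM w^s)^{1/s}.
\end{equation}
For the second assertion we use \eqref{Mineq} with $s/2$ in place of $s$.

Take $u=1$, and choose $\gamma\in(\gamma_0,1/2)$ with $2\gamma s>1$. We may assume that $w$ is not identically zero and that the right side of \eqref{Mineq} is finite. Then $f$ vanishes outside the union of the sets $F_l$, where
\[
E_k=\{2^k\le w<2^{k+1}\},\qquad F_l=\{2^l\le(\MM w^s)^{1/s}<2^{l+1}\}.
\]
For $k>l+1$ put $\delta=2^{(l+1-k)s}$ and $\mathcal O=\{\MM\chi_{E_k}>\delta\}$. This open set contains almost all of $E_k$ and is disjoint from $F_l$. If $2^9J\not\subset\mathcal O$ and $J'\subset J$, then
\[
\Big(\frac{|J'|}{|J|}\Big)^\gamma\av{\chi_{E_k}}_{J'}
\le\Big(\Big(\frac{|J'|}{|J|}\Big)^{1/2}\av{\chi_{E_k}}_{J'}\Big)^{2\gamma}\lesssim\delta^{2\gamma}.
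\]
Lemma~\ref{whitney}, or Plancherel's theorem when $k\le l+1$, gives
\[
\|\chi_{E_k}T_K\chi_{F_l}\|_{2\to2}\lesssim2^{-\gamma s(k-l)_+}.
\]
Since $\gamma s>1/2$, these bounds decay geometrically in $|k-l|$ after multiplication by $2^{(k-l)/2}$. Schur's test gives \eqref{Mineq}.
\end{proof}

The mixed norm estimate now follows by the duality argument of \cite{Co}. It contains both the disc theorem and the form of Meyer's lemma proved there.

\begin{corollary}\label{mixed}
If $2n/(n+1)<p<2n/(n-1)$, then for every sequence of convex sets $K_j$,
\[
\Big\|\big(\sum|T_{K_j}f_j|^2\big)^{1/2}\Big\|_{\Lp}\lesssim_p\Big\|\big(\sum|f_j|^2\big)^{1/2}\Big\|_{\Lp}.
\]
For the other $p\in(1,\infty)$, no proper convex set is a multiplier of $\Lp$.
\end{corollary}

\begin{proof}
By duality we may assume $2<p<2n/(n-1)$, so that $q=(p/2)'>n$. Choose $s>1$ with $q/s>n$, and let $g\ge0$ be radial with $\|g\|_q=1$. By Theorem~\ref{two} and H\"older's inequality,
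\[
\sum_j\int|T_{K_j}f_j|^2g\lesssim\Big\|\big(\sum|f_j|^2\big)^{1/2}\Big\|_{\Lp}^2\,\big\|\U(\U g^s)\big\|_{q/s}^{1/s}.
\]
The last factor is bounded, by two applications of \eqref{chs}. We take the supremum over $g$.

For the converse, multiplier norms on $\Lp$ are invariant under dilations and translations of the multiplier. As in Theorem~\ref{A2}, we deduce that a directional Hilbert transform is bounded. By \cite[Theorem~2.2]{Co}, this happens only in the stated range.
\end{proof}

Finally we show that Theorem~\ref{A2} fails for the smooth Lipschitz domain $\Gamma=\{\xi_2<\sin2\pi\xi_1\}\subset\R^2$. The example is of the train track type \cite{KT}. Take nonzero functions $g\in C_c^\infty(-1,1)$ and $\phi$ with $\widehat\phi\in C_c^\infty(-1,1)$. For $R$ large put
\[
f(x)=g\big(R(x_1-R)\big)\phi(x_2),\qquad w(x)=\big||x|^2-(R+1)^2\big|^{-1/4}.
\]
On each line, $w$ is the geometric mean of two weights $|t-t_i|^{-1/2}$ with $t_i\in\mathbb C$. So $[w]$ is bounded uniformly in $R$. Expanding $\chi_\Gamma$ in a Fourier series in $\xi_1$ gives
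\[
T_\Gamma f(x)=\sum_kg\big(R(x_1-R-k)\big)\phi_k(x_2),
\]
where the $\phi_k$ do not depend on $R$ and $\phi_1\ne0$. The terms have disjoint supports, and $w\ge(4+x_2^2)^{-1/4}$ on the support of the term $k=1$. Hence $\int|T_\Gamma f|^2w\gtrsim R^{-1}$, whereas $\int|f|^2w\lesssim R^{-5/4}$.

\section{Appendix: Remarks on radial weights}

We collect here the two facts that relate averages over segments of $\R^n$ to averages in the variable $\lambda$. Both come from the lines tangent to a sphere, along which $\lambda=\mu+t^2$.

\begin{lemma}\label{lines}
If $u$ is radial and $[u]\le B$, then $u\in A_2(\R_+)$ and \eqref{growth} holds for some $\gamma_0<1/2$. All the constants depend only on $B$.
\end{lemma}

\begin{proof}
For almost every $\mu>0$, the weight $u_\mu(t)=u(\mu+t^2)$ has $A_2$ constant at most $B$. For such $\mu$, the doubling property of $u_\mu$ gives
\[
\av u_{(\mu,\mu+\ell)}=\frac2\ell\int_0^{\sqrt\ell}u_\mu(t)\,t\,dt\approx\frac1{\sqrt\ell}\int_0^{\sqrt\ell}u_\mu(t)\,dt .
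\]
The same is true for $u^{-1}$. Hence the $A_2$ condition holds on these intervals, and by continuity on all intervals of $\R_+$.

By the $A_\infty$ property of $u_\mu$, there is $\epsilon=\epsilon(B)\in(0,1/2)$ such that
\[
\int_0^{\sqrt j}u_\mu\lesssim(j/\ell)^\epsilon\int_0^{\sqrt\ell}u_\mu\qquad\text{for }j\le\ell .
\]
If $J=(\mu,\mu+j)\subset I$ and $|I|=\ell$, it follows that
\[
\av u_J\lesssim(\ell/j)^{1/2-\epsilon}\av u_{(\mu,\mu+\ell)}\lesssim(\ell/j)^{1/2-\epsilon}\av u_I .
\]
The last step uses that $u$ is doubling on $\R_+$. By continuity this holds for every $\mu$, and the same argument applies to $u^{-1}$.
\end{proof}

\begin{lemma}\label{max}
For radial $g\ge0$ we have $\MM g\lesssim\U(\U g)$ and $\MM g\lesssim(\U g^2)^{1/2}$.
\end{lemma}

\begin{proof}
The average of $g$ over $\lambda\in(r_1^2,r_2^2)$ is at most twice its average over a radial segment $r_1<|x|<r_2$. Thus $Mg\le2\,\U g$. The Cauchy--Schwarz inequality gives $\MM g\le(Mg^2)^{1/2}$, and this proves the second bound.

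For the first, let $J=(\mu,\mu+j)\subset I$, let $|I|=\ell$ and let $\lambda\in I$. Every point $x$ with $|x|^2\in I'=(\mu+\ell,\mu+2\ell)$ is the end of a segment of length at most $\sqrt{2\ell}$ that starts tangentially from the sphere of radius $\sqrt\mu$. As in \eqref{tangent}, the integral of $g$ over that segment is at least $\frac12\sqrt j\,\av g_J$. Hence
\[
\U g\gtrsim(j/\ell)^{1/2}\av g_J\qquad\text{on }I' .
\]
The point $\lambda$ and the interval $I'$ lie in a common interval of length at most $3\ell$. Therefore $(j/\ell)^{1/2}\av g_J\lesssim M(\U g)(\lambda)\le2\,\U(\U g)(\lambda)$.
\end{proof}

\end{document}
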